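\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title[Controllability of the Vlasov-Poisson-Fokker-Planck/Dougherty system]
{Exact Controllability for the Vlasov-Poisson-Fokker-Planck/Dougherty System}
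\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov-Poisson system with Fokker-Planck collisions on the torus,
controlled by a source that acts in a fixed open set of positions. The collision
operator is either the linear Fokker-Planck operator or the conservative
nonlinear operator of Dougherty. If the control set meets every hyperplane, we
prove that small perturbations of the Maxwellian can be driven exactly to the
Maxwellian in arbitrarily short time. If some hyperplane misses the closure of
the control set, we prove that the linearized system is not null controllable in
any time. By contrast, the linear kinetic Fokker-Planck equation without a field
is null controllable from every nonempty open set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equations}
Let $d\ge2$ and $\T^d=(\R/2\pi\Z)^d$, with normalized measure $dx$. We consider
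a collisional plasma governed by
\begin{equation}\label{F}\left\{
\begin{aligned}
&\pa_tF+v\cdot\na_xF+E\cdot\na_vF=Q(F)+U,\\
&E=-\na_x\phi,\qquad-\Delta_x\phi=\kappa\Big(\rho-\int_{\T^d}\rho\,dx\Big),
\qquad\rho=\int_{\R^d}F\,dv,\\
&F(0,x,v)=F_0(x,v).
\end{aligned}\right.
\end{equation}
The unknown $F(t,x,v)$ is the distribution function on $\T^d\times\R^d$. The
coupling constant $\kappa\in\R$ may have any size and either sign. The control
$U(t,x,v)$ injects or removes particles, and it must vanish for $x$ outside a
given open set $\omega\subset\T^d$.

For the Vlasov-Poisson-Fokker-Planck (VPFP) system, we take $\kappa\ne0$ and
\[
Q(F)=\na_v\cdot(\na_vF+vF).
\]
For the Vlasov-Poisson-Dougherty (VPD) system \cite{Dou}, we allow any $\kappa$,
including $\kappa=0$, and take
\[
Q(F)=\na_v\cdot\big(\Theta\na_vF+(v-V)F\big),\qquad
\rho V=\int vF\,dv,\qquad d\rho\Theta=\int|v-V|^2F\,dv.
\]
The second operator conserves momentum and energy as well as mass. We set
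$\iota=0$ in the VPFP case and $\iota=1$ in the VPD case.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$, and write $F=\mu(1+f)$ and $U=\mu u$. Put
\[
L^2_v=L^2(\R^d,\mu\,dv),\qquad\la f,g\ra=\int fg\,\mu\,dv,\qquad
A^*=v-\na_v,\qquad\N=A^*\cdot\na_v.
\]
The pairing $\la\cdot,\cdot\ra$ is bilinear. In terms of the moments
$a=\la f,1\ra$, $b=\la f,v\ra$ and $c=d^{-1}\la f,|v|^2-d\ra$, we have
\begin{equation}\label{mom}
\rho=1+a,\qquad V=\frac b{1+a},\qquad
\Theta=1+\frac c{1+a}-\frac{|b|^2}{d(1+a)^2}.
\end{equation}
Since $\na_v(\mu g)=-\mu A^*g$, problem \eqref{F} becomes
\begin{equation}\label{NL}
\pa_tf+v\cdot\na_xf+\N f-Bf=A^*\cdot\Gamma(f)+u,\qquad f(0)=f_0,
\end{equation}
where
\begin{align*}
Bf&=E\cdot v+\iota\big\{b\cdot v+c(|v|^2-d)\big\},\\
\Gamma(f)&=Ef+\iota\big\{Vf+(\Theta-1)A^*f+(V-b)+(\Theta-1-c)v\big\}.
\end{align*}
The linearized system is
\begin{equation}\label{L}
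\pa_tf+v\cdot\na_xf+\N f-Bf=u,\qquad f(0)=f_0.
\end{equation}
On the Fourier mode $e^{ik\cdot x}$, the operator $B$ acts as
\begin{equation}\label{Bk}
B_kf=-i\kappa\frac{k\cdot v}{|k|^2}\la f,1\ra
+\iota\Big\{\la f,v\ra\cdot v+\frac1d\la f,|v|^2-d\ra(|v|^2-d)\Big\},
\end{equation}
where the first term is omitted for $k=0$.

\subsection{Control region}
By a hyperplane we mean the image in $\T^d$ of an affine hyperplane of $\R^d$.
We distinguish two kinds of nonempty open sets $\omega$.

\subsubsection{Case I: Every hyperplane is met} We assume that
\begin{equation}\label{H}\tag{H}
\omega\text{ meets every hyperplane.}
\end{equation}
Any neighborhood of the union of the $d$ coordinate circles is an example. So
$\omega$ may have arbitrarily small measure, and for $d\ge3$ it may be avoided
by an open set of closed geodesics.

\subsubsection{Case II: Some hyperplane is missed} We assume that
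\begin{equation}\label{NH}\tag{M}
\text{some hyperplane is disjoint from }\overline\omega.
\end{equation}
A ball of radius less than $\pi$ is an example. The missed hyperplane is not
dense, so it has a primitive normal vector $k_0\in\Z^d$. We fix a unit vector
$e'\perp k_0$ and put
\begin{equation}\label{p}
p(v)=1\quad\text{for VPFP},\qquad p(v)=v\cdot e'\quad\text{for VPD}.
\end{equation}

\medskip
The controllability of nonlinear kinetic equations goes back to Glass
\cite{Gla}. For the collisionless Vlasov-Poisson system he proved local
controllability from any open set in dimension two, and global controllability
in every dimension when $\omega$ contains a closed hyperplane. Glass-Han-Kwan
\cite{GH1,GH2} treated external forces and the relativistic Vlasov-Maxwell
system, and Moyano \cite{Moy} treated the Vlasov-Navier-Stokes system. These
works steer characteristics through the control region, a mechanism that does
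not survive diffusion in velocity.

With diffusion, the theory concerns linear equations without a self-consistent
field. For the Kolmogorov equation we refer to Beauchard-Zuazua \cite{BZ},
Beauchard \cite{Bea} and Le Rousseau-Moyano \cite{LM}. Beauchard-Pravda-Starov
\cite{BP} proved null controllability for hypoelliptic quadratic equations, and
Alphonse-Bernier \cite{AB} obtained it from thick sets for Ornstein-Uhlenbeck
equations. The positive results in \cite{BP,AB} use the method of
Lebeau-Robbiano \cite{LR}, which requires frequencies of size $N$ to be damped
substantially faster than $e^{-tN}$. For weaker dissipation, Koenig
\cite{Ko1,Ko2} disproved null controllability of the half-heat equation and of
related equations. Nonlocal perturbations of the heat equation were studied by
Fern\'andez-Cara-L\"u-Zuazua \cite{FLZ} and recently by Olive \cite{Oli}.
Breiten-Kunisch \cite{BK} considered optimal control of a nonlinear kinetic
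Fokker-Planck equation.

To our knowledge, it has remained open whether \eqref{F}, or even \eqref{L}, can
be driven exactly to equilibrium from a subregion of space. We show that the
answer is governed by the alternative between \eqref{H} and \eqref{NH}.

\subsection{Notations}
We write $\wh f(k)=\int_{\T^d}e^{-ik\cdot x}f\,dx$. The norm of $L^2_v$ is
$|\cdot|_{L^2_v}$. The norms of $L^2(\T^d;L^2_v)$ and $L^2(\omega;L^2_v)$ are
$\|\cdot\|$ and $\|\cdot\|_\omega$, and $\|\cdot\|$ also denotes operator norms.
The eigenfunctions of $\N$ are the Hermite polynomials, and the eigenvalue is
the degree. We use the orthogonal projections
\[
\Pi=\1_{[0,2]}(\N),\qquad\Pi_{\ge m}=\1_{[m,\infty)}(\N).
\]
The constant $C$ may change from line to line. Unless stated otherwise, it
depends only on $d$, $\kappa$ and $\omega$.

\subsection{Function space}
For the nonlinear problem we use the Wiener-type norms of
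Duan-Liu-Sakamoto-Strain \cite{DLSS}:
\[
\|f_0\|_{L^1_kL^2_v}=\sum_{k\in\Z^d}|\wh{f_0}(k)|_{L^2_v},\qquad
\|f\|_{L^1_kL^r_TL^2_v}=\sum_{k\in\Z^d}\|\wh f(\cdot,k)\|_{L^r(0,T;L^2_v)}.
\]
Let $X_T$ be the space of functions with $\wh f(\cdot,k)\in C([0,T];L^2_v)$ for
all $k$ and
\[
\|f\|_{X_T}=\|f\|_{L^1_kL^\infty_TL^2_v}+\|\na_vf\|_{L^1_kL^2_TL^2_v}<\infty.
\]
Small data and controls generate a unique small solution in $X_T$; see Section
\ref{SecLoc}. The Cauchy-Schwarz inequality gives
\begin{equation}\label{emb}
\|f_0\|\le\|f_0\|_{L^1_kL^2_v},\qquad
\|u\|_{L^1_kL^2_TL^2_v}\le C\|u\|_{L^2(0,T;H^d_xL^2_v)}.
\end{equation}

\subsection{Main results}
Both theorems hold for the VPFP system and for the VPD system. Data and controls
are real-valued.

\subsubsection{Case I}
\begin{Thm}[Controllability in arbitrarily short time]\label{Main1}
Assume \eqref{H}. There is $C_*>0$ such that the following hold for every
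$0<T\le1$, with $K_T=\exp(C_*T^{-29})$.

\medskip\noindent(1) For every $f_0\in L^2(\T^d;L^2_v)$ there is a control $u$
supported in $\omega$ such that the solution of \eqref{L} satisfies $f(T)=0$,
and
\[
\|u\|_{L^2(0,T;H^d_xL^2_v)}\le K_T\|f_0\|.
\]

\noindent(2) If $\|f_0\|_{L^1_kL^2_v}\le K_T^{-1}$, there are a control $u$
supported in $\omega$ and a solution $f\in X_T$ of the nonlinear problem
\eqref{NL} such that $f(T)=0$, that is $F(T)=\mu$, and
\[
\|f\|_{X_T}+\|u\|_{L^1_kL^2_TL^2_v}\le K_T\|f_0\|_{L^1_kL^2_v}.
\]
\end{Thm}

\subsubsection{Case II}
\begin{Thm}[Lack of controllability in any time]\label{Main2}
Assume \eqref{NH}. There is $R>0$ such that the following hold for every integer
$n>R$, for $f_0=p(v)\cos(nk_0\cdot x)$, and for every $T>0$.

\medskip\noindent(1) No control $u\in L^2(0,T;L^2_xL^2_v)$ supported in $\omega$
drives the solution of \eqref{L} to $f(T)=0$.

\medskip\noindent(2) There is no sequence $\ve_j\downarrow0$ of amplitudes for
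which \eqref{NL} has solutions $f^j$, with data $\ve_jf_0$ and controls $u^j$
supported in $\omega$, such that
\[
f^j(T)=0,\qquad\|f^j\|_{X_T}+\|u^j\|_{L^2(0,T;L^2_xL^2_v)}=O(\ve_j).
\]
In particular, the conclusion of Theorem \ref{Main1}(2) fails for every choice
of $K_T$.
\end{Thm}

If $B=0$, then \eqref{L} is null controllable in any time from any nonempty open
set, by \eqref{free} below and the method of \cite{LR,BP}. In the VPFP case $B$
is compact, with norm $O(|\kappa|)$. Thus an arbitrarily weak self-consistent
field destroys null controllability from a small ball. The VPD case with
$\kappa=0$ shows that conservative collisions do the same. Unique continuation
is not the obstruction: adjoint solutions are analytic in $x$ by \eqref{diss},
so \eqref{L} is always approximately controllable.

Let us state the limits of these results. As usual in parabolic control, no sign
constraint is imposed on $U$ or $F$. Theorem \ref{Main2}(2) does not exclude
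controls or trajectories much larger than the data. We do not treat the
borderline case in which $\overline\omega$ meets every hyperplane but $\omega$
does not. The exponent $29$ is not optimized.

We now describe the proof. Without $B$, the mode $k$ decays like
$e^{-|k|^2t^3/14}$. The coupling $B$ creates eigenvalues of size
$-|k|\sqrt{\log|k|}$, which in the VPFP case are the Landau roots \cite{Lan} at
short wavelengths. In Case II we continue one branch of eigenvalues to complex
$k$ and reach a contradiction with Carlson's theorem.

The same eigenvalues rule out the usual Lebeau-Robbiano argument in Case I,
because observing the frequencies $|k|\le N$ costs $e^{CN}$. Our main point is
that this cost can be lowered to $e^{CN^{9/10}}$. Up to a strongly damped error,
a component of high Hermite degree in the mode $k$ has almost all of its degree
in the direction $k$. The Bargmann variable therefore separates the directions
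of different frequencies. Only the variables transverse to $k$ remain to be
observed, and this is where hyperplanes enter. A similar condition, due to
Kirillov and Tuy, appears in cone-beam tomography \cite{Tuy}. We then recover
the low Hermite degrees by solving the moment hierarchy downwards, in the spirit
of the flatness method \cite{MRR}.

Section \ref{SecPre} collects semigroup estimates. Section \ref{SecSpec} proves
the spectral inequality for high Hermite degrees, and Section \ref{SecObs} the
observability estimate. Theorems \ref{Main1} and \ref{Main2} are proved in
Sections \ref{SecPos} and \ref{SecNeg}. Local existence is given in Section
\ref{SecLoc}.

\section{Preliminary}\label{SecPre}

We call a family of operators $(B_k)_{k\in\Z^d}$ on $L^2_v$ \emph{admissible} if
\[
B_k=\Pi B_k\Pi,\qquad\sup_k\|B_k\|<\infty.
\]
The family \eqref{Bk} is admissible. In this section and in Section
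\ref{SecObs}, $(B_k)$ is any admissible family, and constants may depend on
$\sup_k\|B_k\|$. Put
\[
P_k=ik\cdot v+\N-B_k,\qquad S_k(t)=e^{-tP_k},\qquad
S^0_k(t)=e^{-t(ik\cdot v+\N)}.
\]
Multiplication by $v$ is $\N$-bounded with relative bound zero. Hence both
generators have domain $D(\N)$, and both semigroups are holomorphic in
$\Re t>0$. Let $S(t)$ be the Fourier multiplier with symbol $S_k(t)$. The energy
identity gives $\|S(t)\|\le e^{Ct}$ for $t\ge0$.

The Bargmann transform maps the normalized Hermite polynomial of index $\alpha$
to $z^\alpha/\sqrt{\alpha!}$. It is unitary from $L^2_v$ onto the entire
functions in $L^2(\C^d,d\gamma)$, where $d\gamma=\pi^{-d}e^{-|z|^2}dz$. It
commutes with real rotations, and it turns $\na_v$ into $\na_z$ and $A^*$ into
$z$. In this representation, differentiation in $t$ verifies that
\begin{equation}\label{form}
S^0_k(t)f(z)=e^{-|k|^2(t-\tau)}e^{-i\tau k\cdot z}f(e^{-t}z-i\tau k),\qquad
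\tau=\tau(t)=1-e^{-t}.
\end{equation}
The exact norm of this semigroup is known \cite{Vio,MSV}. We include the short
computation.

\begin{Lem}\label{LemFree}
For $t=s+iy$ with $0<s\le1$,
\begin{equation}\label{free}
\|S^0_k(t)\|\le\exp\Big\{-|k|^2\Big(\frac{s^3}{14}-\frac{y^2}s\Big)\Big\}.
\end{equation}
In particular, $\|S_k^0(t)\|\le1$ if $|y|\le s^2/4$. In the sector
$\Sigma=\{0<|t|\le1,\ |\arg t|\le\pi/8\}$,
\begin{equation}\label{low}
\|\Pi S^0_k(t)\Pi\|\le Ce^{-|k||t|}.
\end{equation}
\end{Lem}

\begin{proof}
The factor acting on the variables orthogonal to $k$ is a contraction, so for
\eqref{free} we may take $d=1$. Let $q=e^{-t}$, $\beta=-i\tau k$ and
$\mathcal Tf(z)=e^{\beta z}f(qz+\beta)$. The operators
$W_\alpha f(z)=e^{\alpha z-|\alpha|^2/2}f(z-\bar\alpha)$ are unitary. Since
$|q|<1$, we can solve $\alpha+q\alpha'=\beta$ and
$\bar q\alpha+\alpha'=-\bar\beta$. Then $\mathcal T$ is a scalar multiple of
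$W_\alpha q^{\N}W_{\alpha'}$. Comparing operator and Hilbert-Schmidt norms, we
get
\[
\|\mathcal T\|^2=(1-|q|^2)\|\mathcal T\|_{HS}^2
=(1-|q|^2)\int_\C e^{2\Re(\beta z)+|qz+\beta|^2}d\gamma
=\exp\frac{2|\beta|^2+2\Re(\bar q\beta^2)}{1-|q|^2}.
\]
Substituting $\beta=-ik(1-q)$ gives
\[
\log\|S^0_k(t)\|=-k^2\Big(s-\frac{2|1-q|^2}{1-|q|^2}\Big)
=-k^2\Big(s-2\tanh\frac s2-\frac{2(1-\cos y)}{\sinh s}\Big).
\]
Since $s-2\tanh(s/2)\ge s^3/12-s^5/120$, this proves \eqref{free}.

On $\Sigma$ we have $|t-\tau-t^2/2|\le(e-\frac52)|t|^3$, and hence
$\Re(t-\tau)\ge|t|^2/8$. Reading off the Taylor coefficients of degree at most
two in \eqref{form}, we bound the left side of \eqref{low} by
$C(1+|k||t|)^4e^{-|k|^2|t|^2/8}$. This proves \eqref{low}.
\end{proof}

Let $e_k=k/|k|$ for $k\ne0$, and let $e_0$ be any unit vector. The operator
\[
\N^\perp_k=\N-(e_k\cdot A^*)(e_k\cdot\na_v)
\]
counts the Hermite degree in the variables orthogonal to $e_k$. For real $N\ge2$
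define the orthogonal projection $\PP_N$ by
\[
\wh{\PP_Ng}(k)=\1_{|k|\le N}\,\1_{[0,N]}(\N^\perp_k)\,\wh g(k).
\]

\begin{Lem}\label{LemS}
The projection $\PP_N$ commutes with $S(t)$. For $0<t\le1$,
\begin{equation}\label{diss}
\|S_k(t)\|\le Ce^{C/t-|k|t/2},\qquad\|S(t)(I-\PP_N)\|\le Ce^{C/t-Nt/2}.
\end{equation}
Moreover,
\begin{equation}\label{cusp}
\sup_k\|S_k(s+iy)\|\le C\qquad\text{for }0<s\le3/4,\ |y|\le s^2/64.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal R(t)=\Pi S_k(t)\Pi$. Since $B_k=\Pi B_k\Pi$, the two forms of
Duhamel's formula give
\begin{align}
\Pi S_k(t)&=\Pi S^0_k(t)+\int_0^t\mathcal R(t-t')B_kS^0_k(t')\,dt',\label{D1}\\
S_k(t)&=S^0_k(t)+\int_0^tS^0_k(t-t')B_k\Pi S_k(t')\,dt'.\label{D2}
\end{align}
These hold along any polygonal path whose interior lies in $0<\Re t'<\Re t$.
Multiply \eqref{D2} by $\Pi$ on both sides and integrate along a ray. By
\eqref{low} and Gronwall's inequality,
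\begin{equation}\label{R}
\|\mathcal R(t)\|\le Ce^{-|k||t|},\qquad t\in\Sigma.
\end{equation}

For $0<t\le1$, \eqref{free} gives $\|S^0_k(t)\|\le e^{C|k|^{1/2}-|k|t}$. Insert
this and \eqref{R} in \eqref{D1}, and then in \eqref{D2}. We obtain
$\|S_k(t)\|\le Ce^{C|k|^{1/2}-|k|t}$, which implies the first bound in
\eqref{diss}.

The projection $\1_{(N,\infty)}(\N^\perp_k)$ commutes with $ik\cdot v+\N$, and
its product with $B_k$ in either order is zero. So it commutes with $S_k(t)$,
and on its range $S_k(t)=S^0_k(t)$ has norm at most $e^{-Nt}$. This gives the
commutation and the second bound in \eqref{diss}.

Now let $t=s+iy$ with $s\le3/4$. If $|y|\le s^2/16$, use \eqref{D1} along the
path $0\to s/2\to t$. There $t-t'\in\Sigma$ and $\|S_k^0(t')\|\le1$, so
$\|\Pi S_k(t)\|\le C$. If $|y|\le s^2/64$, use \eqref{D2} along
$0\to s/2\to s/2+iy\to t$. There $\|S^0_k(t-t')\|\le1$, and the bound just
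proved applies to $\Pi S_k(t')$. This proves \eqref{cusp}.
\end{proof}

We also need the following standard form of propagation of smallness.

\begin{Lem}\label{LemTwo}
There are absolute constants $C$ and $\theta\in(0,1)$ with the following
property. If $h$ is holomorphic in $|z|<4$ with values in the unit ball of a
Hilbert space, then $\sup_{|z|\le1}\|h(z)\|\le C\|h\|_{L^2(-1,1)}^\theta$.
\end{Lem}

\begin{proof}
By Cauchy's estimate $h$ is $1$-Lipschitz on $[-1,1]$, so
$\max_{[-1,1]}\|h\|^3\le8\|h\|^2_{L^2(-1,1)}$. Apply the two-constants theorem
to the subharmonic function $\log\|h\|$ in $\{|z|<3\}\setminus[-1,1]$.
\end{proof}

\section{Spectral estimates for high Hermite degrees}\label{SecSpec}

In this section we assume \eqref{H}. Let $\tilde\omega\subset\R^d$ be the
periodic lift of $\omega$. By compactness of $\T^d\times\mathbb S^{d-1}$, there
are $\ell_0,\delta>0$ such that
\begin{equation}\label{unif}
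\text{for all $x\in\R^d$ and $|e|=1$, some $x'\in x+e^\perp$ satisfies
$|x'-x|\le\ell_0$ and $B(x',\delta)\subset\tilde\omega$.}
\end{equation}
Indeed, a ball that works for $(x,e)$ works, with half the radius and a slightly
moved center, for all nearby pairs. It follows from \eqref{unif} that some open
set $\omega'$ with $\overline{\omega'}\subset\omega$ also satisfies \eqref{H}.

We recall Kovrijkine's form of the Logvinenko-Sereda theorem \cite{Kov}. Suppose
that a measurable set $G\subset\R^n$ occupies a fraction at least $\gamma_0>0$
of every coordinate cube of side $\ell$. If the Fourier transform of
$h\in L^2(\R^n)$ is supported in a ball of radius $r\ge1$, then
\begin{equation}\label{LS}
\|h\|_{L^2(\R^n)}\le e^{Cr}\|h\|_{L^2(G)},\qquad C=C(n,\ell,\gamma_0).
\end{equation}
The next lemma is a periodic version of the slicing argument of
Green-Jaye-Mitkovski \cite{GJM}.

\begin{Lem}\label{LemCyl}
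Let $|e|=1$ and $r\ge1$. If all frequencies of a trigonometric polynomial $h$
lie within distance $r$ of the line $\R e$, then
\[
\|h\|_{L^2(\T^d)}\le e^{Cr}\|h\|_{L^2(\omega)}.
\]
The constant is independent of $e$. The same holds for $L^2_v$-valued $h$.
\end{Lem}

\begin{proof}
Fix a nonzero Schwartz function $\varphi$ whose Fourier transform is supported
in $B(0,1/4)$. By Poisson summation, $\sum_{j\in\Z^d}|\varphi(x+2\pi j)|^2$ is
constant. Hence it suffices to prove
$\|\varphi h\|_{L^2(\R^d)}\le e^{Cr}\|\varphi h\|_{L^2(\tilde\omega)}$.

The restriction of $\varphi h$ to an affine hyperplane orthogonal to $e$ has
spectrum in a ball of radius $r+1$. By \eqref{unif}, the trace of $\tilde\omega$
on this hyperplane satisfies the hypothesis of \eqref{LS} with uniform $\ell$
and $\gamma_0$. Apply \eqref{LS}, square, and integrate in the direction $e$.
The vector-valued case follows by expanding in an orthonormal basis.
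\end{proof}

\begin{Thm}\label{ThmSpec}
There is $N_0$ such that, for $N\ge N_0$, $m=\lceil N^{6/5}\rceil$ and every
$g=\PP_Ng$,
\[
\|\Pi_{\ge m}g\|\le e^{CN^{9/10}}\|g\|_\omega.
\]
\end{Thm}

\begin{proof}
The projection $\Pi_{\ge m}$ commutes with $\PP_N$ and does not increase
$\|\cdot\|_\omega$. So we may assume $g=\Pi_{\ge m}g$. In the Bargmann
representation write $g(x,z)=\sum_{|k|\le N}e^{ik\cdot x}g_k(z)$. Put
$\vartheta=4N^{-1/10}$, which is at most $1$ for large $N$, and
\[
z_k^\perp=z-(e_k\cdot z)e_k,\qquad
\mathcal C_k=\{z\in\C^d:\ |z_k^\perp|<\vartheta|e_k\cdot z|\}.
\]

\step{Step 1. Concentration of $g_k$ in $\mathcal C_k$.}
Choose real orthonormal coordinates in which $e_k\cdot z=z_1$. Then $g_k$ is a
series of monomials $z_1^n(z_k^\perp)^\beta$ with $|\beta|\le N$ and
$n\ge m-N\ge m/2$. These monomials remain orthogonal on
$\C^d\setminus\mathcal C_k$, since this set is invariant under rotation of each
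complex coordinate.

Consider the probability measure $|z^\alpha|^2d\gamma/\alpha!$ with
$\alpha=(n,\beta)$. Under it the $|z_j|^2$ are independent Gamma variables of
shape $\alpha_j+1$. Hence the measure of $\C^d\setminus\mathcal C_k$ is at most
\[
\mathbb E\exp\Big(\frac{|z_k^\perp|^2-\vartheta^2|z_1|^2}2\Big)
=2^{|\beta|+d-1}\Big(1+\frac{\vartheta^2}2\Big)^{-n-1}
\le2^{N+d}e^{-n\vartheta^2/4}\le2^de^{-N}.
\]
Let $g^\flat=\sum_ke^{ik\cdot x}\1_{\mathcal C_k}(z)g_k(z)$. By Parseval's
identity, with norms in $L^2(dx\,d\gamma)$,
\begin{equation}\label{flat}
\|g-g^\flat\|\le Ce^{-N/2}\|g\|.
\end{equation}

\step{Step 2. Estimate of $g^\flat$.}
Suppose $z\in\mathcal C_k\cap\mathcal C_{k'}$. The distance from $e_{k'}$ to the
complex line $\C z$ equals $|z_{k'}^\perp|/|z|<\vartheta$. Thus
$|e_{k'}-\alpha z|<\vartheta$ for some $\alpha\in\C$ with $|\alpha z|\le1$.
Projecting orthogonally to $e_k$, we find that $e_{k'}$ is within $2\vartheta$
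of $\R e_k$.

So, for each fixed $z$, all frequencies of $g^\flat(\cdot,z)$ lie within
distance $2N\vartheta=8N^{9/10}$ of one line. Apply Lemma \ref{LemCyl} and
integrate in $z$ to get $\|g^\flat\|\le e^{CN^{9/10}}\|g^\flat\|_\omega$.
Together with \eqref{flat}, this gives
\[
\|g\|\le e^{CN^{9/10}}\big(\|g\|_\omega+e^{-N/2}\|g\|\big).
\]
The last term is absorbed when $N$ is large.
\end{proof}

\section{Observability estimate}\label{SecObs}

Assume \eqref{H}. Fix $\omega'$ as in Section \ref{SecSpec}, and a real function
$\chi\in C_c^\infty(\omega)$ with $\chi=1$ on $\omega'$. We apply the results of
Section \ref{SecSpec} to $\omega'$.

\begin{Thm}\label{ThmObs}
For every admissible family, every $0<T\le1$ and $g(t)=S(t)g_0$,
\begin{equation}\label{obs}
\|g(T)\|\le e^{CT^{-29}}\|\chi g\|_{L^2(0,T;H^{-d}_xL^2_v)}.
\end{equation}
\end{Thm}

\begin{proof}
Normalize $\|g_0\|=1$, and let $\ve$ be the norm on the right of \eqref{obs}.
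Then $\ve\le C$. For real $N\ge N_0$, with $N_0$ large and independent of $T$,
put
\[
M=N^{9/10},\quad m=\lceil N^{6/5}\rceil,\quad t_0=T/2,\quad
\varrho=10^{-4}T^2,\quad h=\PP_Ng,\quad\eta=\ve^{\theta/2}+e^{-NT/8}.
\]
Here $\theta$ is the exponent in Lemma \ref{LemTwo}.

\step{Step 1. Estimate of the high Hermite degrees.}
Write $g(t)=S(t-T/4)g(T/4)$. By Lemma \ref{LemS}, $g$ is holomorphic in the disc
$|t-t_0|<4\varrho$, and there
\begin{equation}\label{disc}
\|g(t)\|_{H^d_xL^2_v}\le e^{C/T},\qquad\|g(t)-h(t)\|\le e^{C/T-NT/8}.
\end{equation}
Lemma \ref{LemTwo}, rescaled to this disc, gives
$\|\chi g(t)\|_{H^{-d}_xL^2_v}\le e^{C/T}\ve^\theta$ for $|t-t_0|\le\varrho$.
Interpolating between $H^{-d}$ and $H^d$ and using \eqref{disc}, we get
\begin{equation}\label{hom}
\|h(t)\|_{\omega'}\le e^{C/T}\eta,\qquad|t-t_0|\le\varrho.
\end{equation}
Cauchy's estimates and Theorem \ref{ThmSpec} now yield
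\begin{equation}\label{top}
\|\Pi_{\ge m}\pa_t^lh(t_0)\|\le l!\,\varrho^{-l}e^{CM/T}\eta,\qquad l\ge0.
\end{equation}

\step{Step 2. Descent along the moment hierarchy.}
For $M\le|k|\le N$ expand
\[
\wh h(t,k)=\sum_{n\ge0}H_n(e_k\cdot v)\,h_n(t,k),
\]
where $H_n$ are the normalized Hermite polynomials in one variable. The
coefficient $h_n(t,k)$ is a polynomial of degree at most $N$ in the variables
orthogonal to $k$. The equation $\pa_t\wh h+P_k\wh h=0$ reads
\begin{equation}\label{chain}
(\pa_t+n+\N_k^\perp)h_n+i|k|\big(\sqrt n\,h_{n-1}+\sqrt{n+1}\,h_{n+1}\big)
=\beta_n,
\end{equation}
where $\beta_n$ is the corresponding coefficient of $B_k\wh h$. Thus $\beta_n=0$
for $n\ge3$.

In Steps 2 and 3, $\|h_n\|$ and similar norms are taken in $\ell^2$ over
$M\le|k|\le N$, with values in $L^2_v$, at time $t_0$. Set
\[
\Lambda=\frac{m+1}\varrho,\qquad
Y_n=\max_{0\le l\le n}\Lambda^{-l}\|\pa_t^lh_n\|.
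\]
By \eqref{top}, $Y_m+Y_{m+1}\le e^{CM/T}\eta$. For $3\le n\le m$, solve
\eqref{chain} for $h_{n-1}$ and differentiate up to $n-1$ times. Since
$n+N\le\Lambda$, we obtain
\[
\max(Y_{n-1},Y_n)\le\sqrt{\frac{n+1}n}\Big(1+\frac{2\Lambda}{M\sqrt n}\Big)
\max(Y_n,Y_{n+1}).
\]
The product of these factors is at most $\sqrt{m+1}\exp(4\Lambda\sqrt m/M)$.
Also $m^{3/2}\le CM^2$. Therefore
\begin{equation}\label{Y}
Y:=\max_{2\le n\le m+1}Y_n\le e^{CM/T^2}\eta.
\end{equation}

\step{Step 3. Estimate of the two lowest moments.}
Let $X=\|h_0\|+\|h_1\|$. The operator $\Pi P_k$ has norm at most $CN$ and
involves only Hermite degrees at most $3$. Since $B_k=B_k\Pi$,
\[
\|\beta_n\|\le C(X+Y),\qquad\|\pa_t\beta_n\|\le CN(X+Y).
\]
Equation \eqref{chain} with $n=2$ and its time derivative give
\[
\|h_1\|\le C\Lambda Y+\frac CMX,\qquad
\|\pa_th_1\|\le C\Lambda^2Y+\frac{CN}MX.
\]
Equation \eqref{chain} with $n=1$ then gives
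\[
\|h_0\|\le\frac1M\Big(\|\pa_th_1\|+(N+1)\|h_1\|+C(X+Y)\Big)+\sqrt2\,Y
\le C\Lambda^2Y+\frac{CN}{M^2}X.
\]
Since $N/M^2=N^{-4/5}$, we conclude that $X\le C\Lambda^2Y$ if $N_0$ is large.

\step{Step 4. Interpolation inequality.}
Split $h(t_0)=h^{\rm lo}+h^{\rm hi}$ into the frequencies $|k|<M$ and $|k|\ge M$.
By \eqref{top}, \eqref{Y} and Step 3,
\[
\|h^{\rm hi}\|\le X+mY+\|\Pi_{\ge m}h(t_0)\|\le e^{CM/T^2}\eta.
\]
Lemma \ref{LemCyl} with $r=M$ gives
$\|h^{\rm lo}\|\le e^{CM}(\|h(t_0)\|_{\omega'}+\|h^{\rm hi}\|)$. Combining this
with \eqref{disc}, \eqref{hom} and $\|g(T)\|\le C\|g(t_0)\|$, we get
\[
\|g(T)\|\le e^{CN^{9/10}/T^2}\big(\ve^{\theta/2}+e^{-NT/8}\big),\qquad N\ge N_0.
\]
For $N\ge N_T:=C_1T^{-30}$ with $C_1$ large, the prefactor is at most
$e^{NT/16}$.

If $\ve=0$, let $N\to\infty$. If $0<\ve^{\theta/2}\le e^{-N_TT/8}$, choose $N$
with $e^{-NT/8}=\ve^{\theta/2}$, which gives $\|g(T)\|\le2\ve^{\theta/4}$.
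Otherwise take $N=N_T$, which gives $\|g(T)\|\le2e^{N_TT/16}\ve^{\theta/2}$. In
all cases, with $\sigma=\theta/4$ and the normalization removed,
\begin{equation}\label{Holder}
\|g(T)\|\le e^{CT^{-29}}\ve^\sigma\|g_0\|^{1-\sigma}.
\end{equation}

\step{Step 5. Iteration in time.}
We finish with the telescoping argument of \cite{Mil,AEWZ}. Fix $q\in(0,1)$ with
$q^{29}>1-\sigma$, and apply \eqref{Holder} on each interval $[Tq^{j+1},Tq^j]$.
After $n$ steps,
\[
\|g(T)\|\le\exp\Big\{\frac C{(T(1-q))^{29}}\sum_{j<n}
\Big(\frac{1-\sigma}{q^{29}}\Big)^j\Big\}\,
\ve^{1-(1-\sigma)^n}\|g(Tq^n)\|^{(1-\sigma)^n}.
\]
The series converges and $\|g(Tq^n)\|$ is bounded. Letting $n\to\infty$ proves
\eqref{obs}.
\end{proof}

\section{Proof of the main result in Case I}\label{SecPos}

\begin{proof}[Proof of Theorem \ref{Main1}(1)]
Let $(B_k)$ be given by \eqref{Bk}, and let $Jg(v)=g(-v)$. Then
\[
JP_k^*J=ik\cdot v+\N-JB_k^*J,
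\]
and the family $(JB_k^*J)$ is admissible. So \eqref{obs} holds for the adjoint
semigroup $S(t)^*$.

Write $(\cdot,\cdot)$ for the inner product of $L^2(\T^d;L^2_v)$. By
\eqref{obs}, the map
\[
\chi S(T-\cdot)^*g_0\longmapsto-(S(T)^*g_0,f_0)
\]
is a well-defined linear form on a subspace of $L^2(0,T;H^{-d}_xL^2_v)$. Its
norm is at most $e^{CT^{-29}}\|f_0\|$. By the Hahn-Banach theorem, it is
represented by some $w\in L^2(0,T;H^d_xL^2_v)$ with the same bound. This means
that
\[
S(T)f_0+\int_0^TS(T-t)\chi w(t)\,dt=0.
\]
Since \eqref{L} has real coefficients, we may take $u=\chi\Re w$.
\end{proof}

For the nonlinear problem we iterate in time. This is a form of the method of
Liu-Takahashi-Tucsnak \cite{LTT}; see also \cite{Mar}.

\begin{proof}[Proof of Theorem \ref{Main1}(2)]
Let $\ve_1$ and $C_2$ be the constants in Theorem \ref{ThmLoc}. Define $q$ by
$q^{-29}=3/2$, and divide $[0,T)$ into consecutive intervals of lengths
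$T_j=T(1-q)q^j$, $j\ge0$. Put
\[
L_j=\exp\big(C_3(3/2)^jT^{-29}\big).
\]
By part (1) and \eqref{emb}, we can fix $C_3$ so that
$L_0\ge\max(2,C_2,\ve_1^{-1})$ and the following holds. Every datum $f_j$ with
$\delta_j=\|f_j\|_{L^1_kL^2_v}<\infty$ has a null control $u_j$ for \eqref{L} in
time $T_j$, supported in $\omega$, with
\[
\delta_j+\|u_j\|_{L^1_kL^2_{T_j}L^2_v}\le L_j\delta_j.
\]

Starting from $f_0$, apply $u_j$ to the nonlinear equation on the $j$-th
interval, and call the final state $f_{j+1}$. If $L_j\delta_j\le\ve_1$, Theorem
\ref{ThmLoc} provides this solution, with norm at most $C_2L_j\delta_j$. Since
the linear solution ends at zero, it also gives
\[
\delta_{j+1}\le C_2L_j^2\delta_j^2\le L_j^3\delta_j^2.
\]
As $L_{j+1}=L_j^{3/2}$, this implies
$L_{j+1}^6\delta_{j+1}\le(L_j^6\delta_j)^2$.

Assume $\delta_0\le L_0^{-7}$, so that $L_0^6\delta_0\le1/2$. By induction
$L_j^6\delta_j\le2^{-j}L_0^6\delta_0$. In particular $L_j\delta_j\le\ve_1$ at
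every step, and $\sum_jL_j\delta_j\le2L_0\delta_0$. The concatenated solution
therefore tends to zero as $t\uparrow T$, and
\[
\|f\|_{X_T}+\|u\|_{L^1_kL^2_TL^2_v}\le2(C_2+1)L_0\delta_0\le L_0^7\delta_0.
\]
The theorem follows on taking $C_*\ge7C_3$.
\end{proof}

\section{Proof of the main result in Case II}\label{SecNeg}

Assume \eqref{NH}, and put $e=k_0/|k_0|$ and $w=v\cdot e$. For $\xi>0$ let
$P_{\xi e}$ be defined by \eqref{Bk} with $k=\xi e$. Its transpose for the
pairing $\la\cdot,\cdot\ra$ is
\[
P^{\rm t}_{\xi e}=i\xi w+\N-B_{\xi e}^{\rm t}.
\]
We first continue a branch of its eigenvalues to almost the whole right
half-plane.

\begin{Lem}\label{LemEig}
There is $R\ge2$ such that, on
$D=\{\xi\in\C:\ |\xi|>R,\ \Re\xi>|\xi|^{1/2}\}$, there are holomorphic maps
$\lambda:D\to\C$ and $\varphi:D\to L^2_v$ with the following properties. For
real $\xi\in D$, we have $\varphi(\xi)\in D(\N)$ and
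\begin{equation}\label{eig}
\big(P^{\rm t}_{\xi e}+\lambda(\xi)\big)\varphi(\xi)=0,\qquad
\la\varphi(\xi),p\ra\ne0.
\end{equation}
For all $\xi\in D$,
\begin{equation}\label{growth}
\Re\lambda(\xi)\le C|\xi|\frac{\log\log|\xi|}{\sqrt{\log|\xi|}},\qquad
|\varphi(\xi)|_{L^2_v}\le e^{|\xi|^{9/10}}.
\end{equation}
\end{Lem}

\begin{proof}
Write $L=\log|\xi|$. We enlarge $R$ whenever needed.

\step{Step 1. A resolvent formula for complex $\xi$.}
For $\sigma\ge0$ put $t=\sigma/\xi$, $\tau=1-e^{-t}$ and
\[
\Phi(\sigma)=\exp\Big(-\xi^2(t-\tau)-i\xi\tau w+\frac{\xi^2\tau^2}2\Big).
\]
Direct computation gives $\Phi(0)=1$ and
\begin{equation}\label{Phi}
\xi\pa_\sigma\Phi+(i\xi w+\N)\Phi=0,\qquad\la\Phi,1\ra=e^{-\xi^2(t-\tau)},\qquad
|\Phi|_{L^2_v}=|\la\Phi,1\ra|\,e^{|\xi\tau|^2/2}.
\end{equation}
Since $\pa_w\Phi=-i\xi\tau\Phi$, the energy identity for \eqref{Phi} yields
\[
|\Phi(\sigma)|_{L^2_v}=\exp\big(-I(\sigma)\Re\xi\big),\qquad
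I(\sigma)=\int_0^\sigma|\tau(s/\xi)|^2ds.
\]
For $|t|\le1$ we have $|\tau(t)|\ge|t|/4$. Hence
$I(\sigma)\ge\sigma^3/(48|\xi|^2)$ for $\sigma\le|\xi|$. For $\sigma\ge4|\xi|$
we have $|\int_0^\sigma\tau(s/\xi)ds|\ge\sigma-2|\xi|\ge\sigma/2$, so
$I(\sigma)\ge\sigma/4$ by Cauchy-Schwarz. Since $I$ is increasing and
$\Re\xi>|\xi|^{1/2}$, it follows that
\begin{equation}\label{Phib}
|\Phi(\sigma)|_{L^2_v}\le
\exp\Big\{-\frac\sigma{192}\min\big(\sigma^2|\xi|^{-3/2},|\xi|^{1/2}\big)\Big\}.
\end{equation}

For $\xi\in D$ and $\Re\zeta<3\sqrt L$, define
\[
\psi(\xi,\zeta)=\int_0^\infty e^{\zeta\sigma}\Phi(\sigma)\,d\sigma,\qquad
Z(\xi,\zeta)=\la\psi(\xi,\zeta),1\ra.
\]
The minimum in \eqref{Phib} is at least $|\xi|^{1/10}$ when
$\sigma\ge|\xi|^{4/5}$. So the integral converges locally uniformly, $\psi$ is
holomorphic in $(\xi,\zeta)$, and
\begin{equation}\label{psib}
|\psi|_{L^2_v}\le C|\xi|^{4/5}e^{3\sqrt L|\xi|^{4/5}}\le e^{|\xi|^{9/10}}.
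\end{equation}
Integrate by parts in $\sigma$, using \eqref{Phi} and the closedness of
$i\xi w+\N$. We get $\psi\in D(\N)$ and
\begin{equation}\label{res}
(i\xi w+\N)\psi=\xi\zeta\psi+\xi,\qquad i\la\psi,w\ra=1+\zeta Z.
\end{equation}
The second identity is the mean of the first.

\step{Step 2. The dispersion relation.}
We take $\varphi=p\psi$, with $p$ from \eqref{p}. Then $\la\varphi,p\ra=Z$ and
$|\varphi|_{L^2_v}=|\psi|_{L^2_v}$. Let $\xi$ be real.

In the VPFP case, $B^{\rm t}_{\xi e}\psi=-i\kappa\xi^{-1}\la\psi,w\ra$. By
\eqref{res},
\[
P^{\rm t}_{\xi e}\varphi=\xi\zeta\varphi+\xi+\kappa\xi^{-1}(1+\zeta Z).
\]
In the VPD case, $\varphi$ is odd in $v\cdot e'$, so
$B^{\rm t}_{\xi e}\varphi=Zp$ and
\[
P^{\rm t}_{\xi e}\varphi=(\xi\zeta+1)\varphi+(\xi-Z)p.
\]
Thus \eqref{eig} holds with $\lambda=-\xi\zeta-\iota$ as soon as
\begin{equation}\label{disp}
\zeta Z=-1-\xi^2/\kappa\quad\text{for VPFP},\qquad Z=\xi\quad\text{for VPD}.
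\end{equation}

\step{Step 3. Asymptotics of $Z$.}
Let $\xi\in D$, $\sqrt L<\Re\zeta<3\sqrt L$ and $|\Im\zeta|<1$. Then
$|e^{\zeta^2/2}|\ge e^{-1/2}|\xi|^{1/2}$. By \eqref{Phi},
\[
Z=\int_0^\infty e^{\zeta\sigma-\xi^2(t-\tau)}d\sigma,\qquad
|e^{-\xi^2(t-\tau)}|\le e^{-\sigma^2/32}\quad\text{for }\sigma\le|\xi|.
\]
By this bound and \eqref{Phib}, the range $\sigma\ge L$ contributes $O(1)$.

For $\sigma\le L$ we have $\xi^2(t-\tau)=\sigma^2/2+O(L^3/|\xi|)$. Replacing
$\xi^2(t-\tau)$ by $\sigma^2/2$ there costs $O(L^3|\xi|^{-1}|e^{\zeta^2/2}|)$.
The integral of $e^{\zeta\sigma-\sigma^2/2}$ over $\R\setminus[0,L]$ is $O(1)$.
Hence, uniformly as $|\xi|\to\infty$,
\begin{equation}\label{Z}
Z=\sqrt{2\pi}\,e^{\zeta^2/2}\big(1+o(1)\big).
\end{equation}

\step{Step 4. Solution of the dispersion relation.}
Using principal logarithms, put
\[
\Xi=\log\big(Ze^{-\zeta^2/2}\big)
+\begin{cases}\log\zeta-\log(-1/\kappa)-\log(1+\kappa\xi^{-2})&\text{for VPFP},\\
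0&\text{for VPD}.\end{cases}
\]
By \eqref{Z}, $\Xi$ is holomorphic in $(\xi,\zeta)$ in the region of Step 3, and
$|\Xi|\le C\log L$. Exponentiation shows that \eqref{disp} follows from
\begin{equation}\label{Rou}
\frac{\zeta^2-\zeta_0^2}2+\Xi(\xi,\zeta)=0,\qquad
\zeta_0=\big((4-2\iota)\log\xi\big)^{1/2}=\sqrt{(4-2\iota)L}+O(L^{-1/2}).
\end{equation}
The disc $|\zeta-\zeta_0|\le1/2$ lies in that region, and
$|\zeta^2-\zeta_0^2|\ge\sqrt L$ on its boundary. By Rouch\'e's theorem,
\eqref{Rou} has exactly one root $\zeta(\xi)$ in the disc, and this root is
simple. It is holomorphic in $\xi$ by the implicit function theorem.

From \eqref{Rou} we get $|\zeta-\zeta_0|\le CL^{-1/2}\log L$, and so
$|\Im\zeta|\le CL^{-1/2}\log L$. Since $\Re\xi>0$ and $\Re\zeta>0$, we have
$\Re\lambda\le|\xi||\Im\zeta|$. Together with \eqref{psib}, this proves
\eqref{growth}. Finally, $Z\ne0$ by \eqref{Z}.
\end{proof}

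We use Carlson's theorem in the following form \cite[\S5.8]{Tit}. Suppose that a
function is holomorphic and $O(e^{C|z|})$ in $\Re z\ge0$, and is
$O(e^{-\alpha|z|})$ on the imaginary axis for some $\alpha>0$. Then it vanishes
identically.

\begin{proof}[Proof of Theorem \ref{Main2}]
(1) Translate $x$ so that the missed hyperplane is
$\{k_0\cdot x\equiv\pi\bmod2\pi\}$. This changes the Fourier coefficients of
$f_0$ only by phases. There is $r>0$ such that, for $x\in\omega$, the number
$k_0\cdot x$ has a representative $\ell(x)\in[-\pi+r,\pi-r]$ modulo $2\pi$.

Suppose that $u$ drives $f_0$ to zero in time $T$. The domain $D$ is connected,
and $|k_0|D\subset D$. For $\nu\in D$ define the holomorphic function
\[
G(\nu)=\int_0^T\!\!\int_\omega e^{\lambda(|k_0|\nu)(T-t)}e^{-i\nu\ell(x)}
\big\la u(t,x),\varphi(|k_0|\nu)\big\ra\,dx\,dt.
\]
Constants may now depend on $u$, $T$ and $n$. By \eqref{growth},
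\begin{equation}\label{G}
|G(\nu)|\le C\exp\Big(\frac r{16}|\nu|+(\pi-r)|\Im\nu|\Big).
\end{equation}

Let $j>R$ be an integer. Pair the Fourier mode $jk_0$ of \eqref{L} with
$\varphi(j|k_0|)$, and use \eqref{eig} and $f(T)=0$. We obtain
\[
G(j)=-e^{\lambda(j|k_0|)T}\big\la\wh{f_0}(jk_0),\varphi(j|k_0|)\big\ra.
\]
Hence $G(j)=0$ for $j\ne n$, while $G(n)\ne0$. Therefore
\[
\mathcal G(\nu)=\frac{(\nu-n)G(\nu)}{\sin\pi\nu}
\]
is holomorphic in $D$, and $\mathcal G(n)\ne0$. By \eqref{G}, and by the maximum
principle in the discs of radius $1/4$ around the integers,
\[
|\mathcal G(\nu)|\le Ce^{r|\nu|/8-r|\Im\nu|},\qquad\nu\in D,\quad\Re\nu\ge R+2.
\]

Let $K=R+2$ and $\nu(z)=(\sqrt{z+1}+K)^2$. For $\Re z\ge0$,
\[
\Re\nu(z)\ge\sqrt2K|z+1|^{1/2}+K^2>|\nu(z)|^{1/2},\qquad
|\Im\nu(z)|\ge|\Im z|,\qquad|\nu(z)|\le2|z|+C.
\]
So $\mathcal G(\nu(z))$ is holomorphic in $\Re z\ge0$ and is bounded there by
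$Ce^{r|z|/4-r|\Im z|}$. By Carlson's theorem it vanishes. Then $\mathcal G$
vanishes on an open subset of $D$, and hence on all of $D$. This contradicts
$\mathcal G(n)\ne0$.

\medskip\noindent(2) Suppose that such a sequence exists. By \eqref{Gam} below,
$\|\Gamma(f^j)\|_{L^1_kL^2_TL^2_v}=O(\ve_j^2)$. Apply \eqref{energy} to the part
of $f^j$ generated by the source $A^*\cdot\Gamma(f^j)$. Since $f^j(T)=0$, we get
\[
\Big\|S(T)f_0+\int_0^TS(T-t)\frac{u^j(t)}{\ve_j}\,dt\Big\|=O(\ve_j).
\]
A weak limit point of $u^j/\ve_j$ in $L^2$ is then a null control for \eqref{L}
supported in $\omega$. This contradicts part (1).
\end{proof}

\section{Local existence}\label{SecLoc}

It remains to supply the nonlinear estimates used above. We work one frequency
at a time in the spaces of \cite{DLSS}. As in Deng-Duan \cite{DD}, the velocity
dissipation absorbs the force term, so no derivative of the data is needed.

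\begin{Thm}\label{ThmLoc}
There are $\ve_1,C_2>0$ such that the following holds for $0<T\le1$. If
\[
\delta:=\|f_0\|_{L^1_kL^2_v}+\|u\|_{L^1_kL^2_TL^2_v}\le\ve_1,
\]
then \eqref{NL} has a unique solution with $\|f\|_{X_T}\le C_2\ve_1$. If
$f^{\rm lin}$ solves \eqref{L} with the same $f_0$ and $u$, then
\[
\|f\|_{X_T}\le C_2\delta,\qquad\|f-f^{\rm lin}\|_{X_T}\le C_2\delta^2.
\]
\end{Thm}

\begin{proof}
For a given vector field $\mathcal F$, consider
$\pa_t\wh f+P_k\wh f=A^*\cdot\wh{\mathcal F}+\wh u$. For each $k$, the form of
$P_k$ is continuous on $H^1(\mu\,dv)$, and its real part is at least
$|\na_v\wh f|_{L^2_v}^2-C|\wh f|_{L^2_v}^2$. The standard variational theory
gives a unique solution in $C([0,T];L^2_v)\cap L^2(0,T;H^1(\mu\,dv))$, with
\[
\frac d{dt}|\wh f|_{L^2_v}^2+|\na_v\wh f|_{L^2_v}^2
\le C|\wh f|_{L^2_v}^2+|\wh{\mathcal F}|_{L^2_v}^2+|\wh u|_{L^2_v}^2.
\]
The constant is independent of $k$. Apply Gronwall's inequality, take square
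roots, and sum over $k$. For every $T>0$ this gives
\begin{equation}\label{energy}
\|f\|_{X_T}\le Ce^{CT}\Big(\|f_0\|_{L^1_kL^2_v}+\|u\|_{L^1_kL^2_TL^2_v}
+\|\mathcal F\|_{L^1_kL^2_TL^2_v}\Big).
\end{equation}

Scalar functions of $(t,x)$ in $L^1_kL^\infty_T$ form a Banach algebra. By
Minkowski's inequality for the convolution in $k$,
\[
\|\alpha g\|_{L^1_kL^2_TL^2_v}\le
\|\alpha\|_{L^1_kL^\infty_T}\|g\|_{L^1_kL^2_TL^2_v}.
\]
We also have $\|(a,b,c,E)\|_{L^1_kL^\infty_T}\le C\|f\|_{X_T}$ and
$|A^*g|_{L^2_v}^2=|\na_vg|_{L^2_v}^2+d|g|_{L^2_v}^2$.

When $\|f\|_{X_T}$ is small, the expressions \eqref{mom} are convergent power
series in this algebra. The series for $V$ and $\Theta-1$ start with linear
terms, and those for $V-b$ and $\Theta-1-c$ with quadratic terms. Hence
$\Gamma(0)=0$ and, on a fixed small ball of $X_T$,
\begin{equation}\label{Gam}
\|\Gamma(f)-\Gamma(\tilde f)\|_{L^1_kL^2_TL^2_v}
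\le C(1+\sqrt T)\big(\|f\|_{X_T}+\|\tilde f\|_{X_T}\big)\|f-\tilde f\|_{X_T}.
\end{equation}

Let $T\le1$, and take $C_2$ large and then $\ve_1$ small. By \eqref{energy} and
\eqref{Gam}, the map that sends $f$ to the solution with $\mathcal F=\Gamma(f)$
is a contraction on the ball of radius $C_2\ve_1$. Its fixed point satisfies
$\|f\|_{X_T}\le C\delta$, with $C$ independent of $C_2$. Applying \eqref{energy}
and \eqref{Gam} to $f-f^{\rm lin}$ gives the last estimate.
\end{proof}

\end{document}
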